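\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\bD}{\mathbf D}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Time-dependent coefficients from an optimal number of sources]{Determination of the time-dependent coefficients of a nonlocally attenuated wave equation by an optimal number of sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the coefficients, depending on time and space, of a hyperbolic equation damped by a Caputo derivative and a fractional Laplacian. The sources act during a short initial time interval and the waves are observed elsewhere during a short final one. Kian and Uhlmann proved uniqueness from the whole source-to-solution map. They assumed that the memory term is switched off on parts of the source and observation regions, and that the coefficient of the fractional Laplacian is known and has no zero in the unknown region. We allow the attenuation to be a nonzero constant near the sensors, and we remove both assumptions on the coefficient of the fractional Laplacian. For a smooth medium in dimension $n$, we show that $n(n+1)/2+n+3$ explicit sources with generic parameters suffice, and that no smaller number does. When the support of the attenuation is stationary and contains the source region, we identify exactly where the coefficients are determined. The main tool is a new unique continuation theorem from a small space-time set on which both nonlocal terms are active.

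\medskip
\noindent{\bf Mathematics subject classification 2020:} 35R30, 35R11, 35L15, 35B60.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$, $T>0$, $\alpha,s\in(0,1)$ and $M=(0,T)\times\R^n$. We study operators of the form
\begin{equation}\label{L}
Lu=Pu+d\,\pa_t^\alpha u+e\,(-\Delta)^su,\qquad Pu=c^{-2}\pa_t^2u-\nabla\cdot(a\nabla u)+B\cdot(\pa_tu,\nabla u).
\end{equation}
Here $\nabla=\nabla_x$, the operator $(-\Delta)^s$ is the Fourier multiplier $|\xi|^{2s}$, and
$$\pa_t^\alpha u(t)=\frac1{\Gamma(1-\alpha)}\int_0^t(t-\tau)^{-\alpha}\pa_\tau u(\tau)\,d\tau$$
is the Caputo derivative. We call $L$ \emph{admissible} if $a,B,c,d,e$ are real and of class $C^1$ on $[0,T]\times\R^n$, if $c>0$ and the matrix $a$ is symmetric positive definite, and if $(a,B,c,d,e)=(\mathrm{Id},0,1,0,0)$ for large $|x|$. We call it \emph{smooth} if, in addition, its coefficients are of class $C^\infty$. For $F\in L^2(M)$, let $u_F$ be the finite energy solution (see Proposition \ref{p1}) of
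\begin{equation}\label{ivp}
\left\{\begin{aligned}&Lu=F&&\text{in }M,\\ &u(0,\cdot)=\pa_tu(0,\cdot)=0&&\text{in }\R^n.\end{aligned}\right.
\end{equation}

Fix $\epsilon\in(0,T)$, an open set $\cO\subset\R^n$ on which the coefficients are known, and nonempty bounded open sets $\cO_1,\cO_2\subset\cO$. The source and observation windows are
$$W_1=(0,\epsilon)\times\cO_1,\qquad W_2=(T-\epsilon,T)\times\cO_2.$$
They may be arbitrarily small, and separated both in time and in space. For $F\in L^2(W_1)$, extended by zero, we put $\Lambda_LF=u_F|_{W_2}$. Our problem is the following.
\begin{itemize}
\item[{\bf(IP)}] {\em Where does $\Lambda_L$ determine the coefficients $(a,B,c,d,e)$, and how many sources are needed?}
\end{itemize}

Fractional terms such as those in \eqref{L} describe the power law absorption of sound in lossy media \cite{CH,Sz}. In these models it is natural for $d$ and $e$ to be nonzero constants in a homogeneous material surrounding the sensors. Moreover, an experiment involves only finitely many sources.

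Without nonlocal terms, time-independent coefficients can be recovered by the boundary control method \cite{B}, which extends to coefficients analytic in time \cite{Es}. Results for general time dependence rely on additional geometric assumptions, as in \cite{AFO,ORS}, or on a nonlinearity \cite{KLU}. For equations that are nonlocal in space, Ghosh, Salo and Uhlmann \cite{GSU} introduced an approach through unique continuation and duality. It has been applied to time-dependent lower order coefficients, with data on the whole time interval, for instance in \cite{Li,Z}. For stationary fractional equations, finitely many measurements were used in \cite{GRSU,CLR,LL1}. In particular, Ceki\'c, Lin and R\"uland \cite{CLR} recover a drift and a potential from finitely many generic measurements. The memory of the Caputo derivative was used by Janno and Kian \cite{JK} to recover sources from late observations.

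The work closest to ours is that of Kian and Uhlmann \cite{KU}, who introduced the above setting and proved that $\Lambda_L$ determines $(a,B,c,d)$. Their theorem uses infinitely many sources. It requires that $s\leq1/2$, that $e$ be known and without zeros in the unknown region, and that $d$ vanish on parts of both windows. The last condition allows the two nonlocal terms to be treated one at a time, and it excludes a homogeneous attenuating material around the sensors. To our knowledge, \cite{KU} is the only previous result on {\bf(IP)}. We improve on it in each of these respects.

The results are stated in Section \ref{s2}. Section \ref{s3} contains the forward problem and some lemmas. The unique continuation theorem is proved in Section \ref{s4} and the uniqueness theorems in Section \ref{s5}. Section \ref{s6} deals with optimality.

\section{Main results}\label{s2}

Multiplying $L$ on the left by a positive function equal to $1$ on $[0,T]\times\cO$ does not change $\Lambda_L$. We remove this gauge by writing
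\begin{equation}\label{normal}
c^2L=\pa_t^2+m\cdot\bD,\qquad \bD u=\big((\pa_{x_i}\pa_{x_j}u)_{i\leq j},\ \pa_tu,\ \nabla u,\ \pa_t^\alpha u,\ (-\Delta)^su\big).
\end{equation}
The function $m$ is continuous with values in $\R^N$, where
$$N=\frac{n(n+1)}2+n+3.$$
We consider two kinds of conditions on $L$ near the sensors. The first says that the medium is homogeneous near one point of $\cO_j$, where $j=1$ or $2$.
\begin{itemize}
\item[(H$_j$)] There are a nonempty open set $\omega\subset\cO_j$ and constants $d_*,e_*\in\R\setminus\{0\}$ such that $L=\pa_t^2-\Delta+d_*\pa_t^\alpha+e_*(-\Delta)^s$ on $[0,T]\times\omega$.
\end{itemize}
The second kind consists of the vanishing conditions of \cite{KU}.
\begin{itemize}
\item[(V$_1$)] There are nonempty open sets $V_1,V_2\subset\cO_1$ such that $d=0$ on $[0,T]\times V_1$ and $d$ has no zero on $[0,T]\times V_2$.
\item[(V$_2$)] There is an open set $Z\subset(0,T)\times\cO_2$, whose projection on the time axis contains an interval $(T-\delta,T)$, on which $d=0$ and $e$ has no zero. There is also a nonempty open set $U\subset\cO$ such that $d$ has no zero on $\{T\}\times U$ and $e$ has no zero on $[0,T]\times U$.
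\end{itemize}
Let $L_1,L_2$ be admissible, with coefficients $(a_j,B_j,c_j,d_j,e_j)$ and normalized coefficients $m_j$. We assume the following.
\begin{itemize}
\item[(A)] The coefficients of $L_1$ and $L_2$ agree on $[0,T]\times\cO$. For each $j\in\{1,2\}$, the operator $L_1$ satisfies (H$_j$) or (V$_j$).
\end{itemize}
Finally, we set $E=\{p\in M:\ e_1(p)\neq0\}$.

\begin{thm}\label{t1}
Assume {\rm(A)}. If $\Lambda_{L_1}F=\Lambda_{L_2}F$ for all $F\in C_0^\infty(W_1)$, then $m_1=m_2$ on $\overline E$. If moreover $e_1=e_2$, then $(a_1,B_1,c_1,d_1)=(a_2,B_2,c_2,d_2)$ on $\overline E$.
\end{thm}

The main result of \cite{KU}, Theorem 2.1 there, follows from the special case where $s\leq1/2$, $e_1=e_2$, conditions (V$_1$) and (V$_2$) hold, $\cO$ is the exterior of a ball, and $e_1$ has no zero over that ball.

For a smooth medium we need only $N$ sources, and we can leave the support of $e_1$. Let $\cV$ be the set of points of $M$ lying on a future directed null geodesic of the metric
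\begin{equation}\label{metric}
-c_1^2\,dt^2+a_1^{-1}dx\cdot dx
\end{equation}
issued from a point of $E$. This is an open set containing $E$. Fix a real function $\chi\in C_0^\infty(\R^{1+n})$ with $\{\chi\neq0\}=W_1$, and define
$$F_\theta(t,x)=\chi(t,x)\exp\big(\theta\cdot(t,x)\big),\qquad\theta\in\R^{1+n}.$$

\begin{thm}\label{t2}
Let $L_1$ be smooth. There is a set $\mathcal N\subset(\R^{1+n})^N$ of Lebesgue measure zero with the following property. If $(\theta_1,\dots,\theta_N)\notin\mathcal N$, if $L_2$ is any admissible operator such that {\rm(A)} holds, and if
\begin{equation}\label{finite}
\Lambda_{L_1}F_{\theta_k}=\Lambda_{L_2}F_{\theta_k},\qquad k=1,\dots,N,
\end{equation}
then $m_1=m_2$ on $\overline\cV$.
\end{thm}

Thus $8$ sources suffice in the plane and $12$ in dimension three. The set $\mathcal N$ may depend on $L_1$, but parameters drawn from a fixed Gaussian law avoid it almost surely. The attenuation may be confined to arbitrarily small neighborhoods of the sensors, in which case the equation in the unknown region is an ordinary wave equation. No curvature or convexity condition is imposed on \eqref{metric}. Neither the number $N$ nor the region $\overline\cV$ can be improved.

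\begin{prop}\label{opt}
Let $L_1$ be smooth.
\begin{itemize}
\item[(i)] Let $F_1,\dots,F_{N-1}\in C_0^\infty(\R^{1+n})$ be real and supported in $\overline{W_1}$. Let $D\subset M$ be a nonempty open set disjoint from $[0,T]\times\cO$. Then there is a smooth $L_2$, with the same coefficients as $L_1$ outside $D$, such that $m_2\neq m_1$ and $\Lambda_{L_1}F_k=\Lambda_{L_2}F_k$ for all $k$. If $D\subset E$, one can take $e_2=e_1$.
\item[(ii)] Suppose that $E=(0,T)\times E_0$ with $\cO_1\subset E_0$. Then $\Lambda_{L_1}$ is unchanged by every admissible modification of $(a_1,B_1,c_1,d_1)$ in $M\setminus\overline\cV$.
\end{itemize}
\end{prop}

The case (H$_j$) of both theorems rests on the next result. We denote by $\mathcal D'_+$ the space of distributions on $(-\infty,T)\times\R^n$ whose support is a bounded subset of $[0,T)\times\R^n$. On this space $\pa_t^\alpha$ is the convolution in time with $\pa_t\,t_+^{-\alpha}/\Gamma(1-\alpha)$.

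\begin{thm}\label{t3}
Let $\alpha,s\in(0,1)$, let $d,e\in\R\setminus\{0\}$ be constants, let $0<T_0<T$, and let $\omega\subset\R^n$ be open and nonempty. If $u\in\mathcal D'_+$ satisfies
\begin{equation}\label{ucp}
\left\{\begin{aligned}&\pa_t^2u-\Delta u+d\,\pa_t^\alpha u+e(-\Delta)^su=0&&\text{in }(-\infty,T)\times\omega,\\ &u=0&&\text{in }(T_0,T)\times\omega,\end{aligned}\right.
\end{equation}
then $u=0$.
\end{thm}

No equation is imposed outside $\omega$, and no pair $(\alpha,s)$ is excluded. On $(T_0,T)\times\omega$ one only knows that the sum $d\,\pa_t^\alpha u+e(-\Delta)^su$ vanishes, and the difficulty is to rule out a cancellation. In this respect Theorem \ref{t3} resembles the entanglement principles of \cite{FKU,FL,LL2}, which separate different powers of one operator. Like Lin and Liu \cite{LL2}, we use the off-diagonal decay of the resolvent and its branching at zero energy. Here, however, the two terms act in different variables, and we must also use the equation at times when $u$ does not vanish on $\omega$.

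We show in Section \ref{s6} that Theorem \ref{t3} fails for some smooth positive $e=e(x)$, and also without the bound on the support. We do not know whether Theorem \ref{t1} holds for arbitrary coefficients $d,e$ without zeros near the sensors.

\section{Preliminary properties}\label{s3}

Functions on $M$ are extended by zero to $t<0$. Let $\mathcal H$ be the space of functions $u$ in $C([0,T];H^1(\R^n))\cap C^1([0,T];L^2(\R^n))$ with $u(0)=\pa_tu(0)=0$, and put
$$\norm u_t=\sup_{\tau\leq t}\big(\norm{u(\tau)}_{H^1}+\norm{\pa_tu(\tau)}_{L^2}\big).$$
Note that $\norm{\bD u(t)}_{H^{-1}}\leq C\norm u_t$. Let $\cX$ be the space of smooth functions on $(-\infty,T]\times\R^n$ with compact support in $[0,T]\times\R^n$. Let $\mathcal C$ be the space of smooth functions on $(-\infty,T]$ that vanish for $t\leq0$.

\subsection{Forward problem}
For $s\leq1/2$, part (i) below is \cite[Proposition 3.1]{KU}.

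\begin{prop}\label{p1}
Let $L$ be admissible and $F\in L^2(M)$.
\begin{itemize}
\item[(i)] Problem \eqref{ivp} has a unique solution $u_F\in\mathcal H$, and $\norm{u_F}_t\leq C\norm F_{L^2((0,t)\times\R^n)}$ for $t\in[0,T]$.
\item[(ii)] If $F$ has bounded support, then $u_F\in\mathcal D'_+$.
\item[(iii)] If $L$ is smooth and $F\in\cX$, then $u_F\in\cX$. Moreover, $\sup|\bD u_F|\leq C\norm F_{L^2(0,T;H^{2k})}$ for every integer $k$ with $2k>n/2+1$.
\end{itemize}
\end{prop}

\begin{proof}
Write $c^2L=\pa_t^2+A(t)+\mathcal R$, where
\begin{align*}
A(t)u&=-\nabla\cdot(c^2a\nabla u)+(-\Delta)^{s/2}\big(c^2e\,(-\Delta)^{s/2}u\big),\\
\mathcal Ru&=\nabla(c^2)\cdot a\nabla u+c^2B\cdot(\pa_tu,\nabla u)+c^2d\,\pa_t^\alpha u+[c^2e,(-\Delta)^{s/2}](-\Delta)^{s/2}u.
\end{align*}
The kernel of the commutator is bounded by $C\min(1,|x-y|)\,|x-y|^{-n-s}$. Since $s<1$, Schur's test shows that the commutator is bounded on $L^2$. Hence
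\begin{equation}\label{volt}
\norm{\mathcal Ru(t)}_{L^2}\leq C\norm u_t.
\end{equation}
The form of $A(t)$ is symmetric, bounded on $H^1$ and of class $C^1$ in $t$. By interpolation, it is coercive on $H^1$ relative to $L^2$. According to \cite[Chapter 3, Theorems 8.1 and 8.2]{LM}, the equation $(\pa_t^2+A(t))u=f\in L^2(M)$ then has a unique solution $Sf\in\mathcal H$, and $\norm{Sf}_t\leq C\norm f_{L^2((0,t)\times\R^n)}$. Problem \eqref{ivp} is equivalent to $u+S\mathcal Ru=S(c^2F)$. By \eqref{volt} and induction,
$$\norm{(S\mathcal R)^ju}_t^2\leq\frac{(Ct)^j}{j!}\norm u_t^2,$$
and the Neumann series gives (i).

If $F$ has bounded support, then $(\pa_t^2-\Delta)u_F\in\mathcal D'_+$. The function $u_F$ is the convolution of this distribution with the forward fundamental solution of the wave operator. This gives (ii).

For (iii), observe that
$$(1-\Delta)^kc^2L(1-\Delta)^{-k}=c^2L+[(1-\Delta)^k,m]\cdot(1-\Delta)^{-k}\bD.$$
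The last term satisfies \eqref{volt}, so the proof of (i) applies to this operator. By uniqueness, $(1-\Delta)^ku_F\in\mathcal H$, with norm at most $C_k\norm F_{L^2(0,T;H^{2k})}$, for every $k$. The Sobolev embedding gives the stated bound. Smoothness in time follows by induction from $\pa_t^2u_F=c^2F-m\cdot\bD u_F$.
\end{proof}

\subsection{Unique continuation and memory effect}
The memory effect (see \cite{JK}, and \cite[Proposition 3.4]{KU} with the reference given there) says that $w=0$ if $w$ and $\pa_t^\alpha w$ both vanish near $t=T$. We need a stronger form.

\begin{lem}\label{l1}
Let $w\in\mathcal C$ and $0<T_0<T$. If the restrictions of $w$ and $\pa_t^\alpha w$ to $(T_0,T)$ both extend to entire functions, then $w=0$.
\end{lem}

\begin{proof}
Let $w_*(t)=\sum_kw_kt^k$ be the entire extension of $w|_{(T_0,T)}$. For $t\in(T_0,T)$,
$$\pa_t^\alpha w(t)=\sum_{k\geq0}\frac{k!\,w_k}{\Gamma(k+1-\alpha)}t^{k-\alpha}+\frac1{\Gamma(-\alpha)}\int_0^{T_0}(t-\tau)^{-1-\alpha}(w-w_*)(\tau)\,d\tau.$$
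The right-hand side equals $t^{-\alpha}H(t)$, where $H$ is a Laurent series converging for $|t|>T_0$. For $k\geq0$, the coefficients of $t^k$ and $t^{-k-1}$ in $H$ are nonzero multiples of $w_k$ and of $\int_0^{T_0}\tau^k(w-w_*)\,d\tau$ respectively. By assumption $t^{-\alpha}H(t)$ is single valued, so $H=0$. Thus $w_*=0$, and all moments of $w$ on $(0,T_0)$ vanish.
\end{proof}

Convolution with a function in $C_0^\infty((0,\delta)\times\{|x|<\delta\})$ maps $\mathcal D'_+$ into $\cX$, and it commutes with $\pa_t^\alpha$ and $(-\Delta)^s$. Therefore, after slightly shrinking the open sets involved, it suffices to prove the next lemma and Theorem \ref{t3} for elements of $\cX$.

\begin{lem}\label{l2}
Let $w\in\mathcal D'_+$ and let $\omega\subset\R^n$ be open and nonempty.
\begin{itemize}
\item[(i)] If $I$ is an open interval and $w=(-\Delta)^sw=0$ in $I\times\omega$, then $w=0$ in $I\times\R^n$.
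\item[(ii)] If $w=\pa_t^\alpha w=0$ in $(T_0,T)\times\omega$, then $w=0$ in $(-\infty,T)\times\omega$.
\end{itemize}
\end{lem}

\begin{proof}
By \cite[Theorem 1.2]{GSU}, a function $g\in L^2(\R^n)$ is zero if $g$ and $(-\Delta)^sg$ vanish on a common nonempty open set. For $w\in\cX$, apply this at each $t\in I$ to get (i). Apply Lemma \ref{l1} at each $x\in\omega$ to get (ii).
\end{proof}

\subsection{A rank lemma}

\begin{lem}\label{l3}
Let $D\subset M$ be open and nonempty, and let $(X_\iota)$ be a family of smooth maps $D\to\R^N$ whose values span $\R^N$ at no point. Then there is a nonzero $\mu\in C_0^\infty(D;\R^N)$ such that $\mu\cdot X_\iota=0$ for all $\iota$.
\end{lem}

\begin{proof}
Take a point where the span has maximal dimension $r<N$. Near this point, the span is generated by $r$ fixed independent members of the family. Its orthogonal complement is thus a smooth bundle of positive rank. Multiply a nonvanishing local section of it by a cutoff function.
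\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s4}

We may assume that $u\in\cX$. It is enough to show that $u(\cdot,x_0)=0$ for every $x_0\in\omega$. Indeed, the equation then gives $(-\Delta)^su=0$ over $\omega$, and Lemma \ref{l2}(i) applies. After a translation, $x_0=0$ and $\{|x|\leq2r\}\subset\omega$ for some $r>0$. Put
$$I=(T_0,T),\qquad\cT=\pa_t^2+d\,\pa_t^\alpha,\qquad Q(\zeta)=\zeta+e\,\zeta^s,\qquad f=(\cT+Q(-\Delta))u.$$
The function $f$ is bounded and vanishes for $|x|\leq2r$.

The variable $\zeta$ ranges over the Riemann surface $\Sigma$ of the logarithm. For a function $g$ on $\Sigma$, let $\Theta g$ be the function obtained by increasing $\arg\zeta$ by $2\pi$. We set
$$q=\exp(2\pi is)\neq1,\qquad\nu=(-1)^n.$$
For every polynomial $\Pi$ we have
\begin{equation}\label{shift}
\Pi(\Theta)(\zeta^sg)=\zeta^s\,\Pi(q\Theta)g.
\end{equation}
The proof has four steps.

\medskip
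\textbf{Step 1.} We first introduce some holomorphic functions on $\Sigma$ with values in $\mathcal C$. Let $\hat u$ be the Fourier transform of $u$ in $x$, and define
$$h(t,\eta^2)=\frac1{2(2\pi)^n}\int_{\mathbb S^{n-1}}\hat u(t,\eta y)\,dS(y),\qquad\rho(t,\zeta)=\zeta^{n/2-1}h(t,\zeta).$$
Since $u\in\cX$, the integral is an even entire function of $\eta$ of exponential type, rapidly decreasing on the real axis. The same holds for its time derivatives. Hence $h(t,\cdot)$ is entire and $\Theta\rho=\nu\rho$. For continuous $\varphi$ of polynomial growth,
\begin{equation}\label{spec}
[\varphi(-\Delta)u](t,0)=\int_0^\infty\varphi(\sigma)\rho(t,\sigma)\,d\sigma.
\end{equation}
It therefore suffices to prove that $\rho=0$.

For $\gamma\in\{0,s\}$ and $0<\arg\zeta<2\pi$, let
$$K_\gamma(t,\zeta)=\int_0^\infty\frac{\sigma^\gamma\rho(t,\sigma)}{\sigma-\zeta}\,d\sigma.$$
By Plemelj's formula, the boundary values at $\arg\zeta=0$ and $\arg\zeta=2\pi$ satisfy
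\begin{equation}\label{jump}
(1-\Theta)K_\gamma=2\pi i\,\zeta^\gamma\rho.
\end{equation}
As $\rho$ is holomorphic on $\Sigma$, this relation continues $K_\gamma$ holomorphically to $\Sigma$, sheet by sheet. Define $\Phi=u(t,0)+e(K_s-\zeta^sK_0)$. Then
\begin{equation}\label{Phi}
\Phi(t,\zeta)=\int_0^\infty\frac{Q(\sigma)-Q(\zeta)}{\sigma-\zeta}\rho(t,\sigma)\,d\sigma,\qquad|\arg\zeta|<2\pi,
\end{equation}
because both sides are holomorphic in this sector and agree when $\arg\zeta>0$. By homogeneity, $|\sigma^s-\zeta^s|\leq C|\zeta|^{s-1}|\sigma-\zeta|$ for $|\arg\zeta|\leq\pi$. Hence
\begin{equation}\label{bdd}
|\Phi(t,\zeta)|\leq C,\qquad t\leq T,\quad|\zeta|\geq1,\quad|\arg\zeta|\leq\pi.
\end{equation}
From \eqref{jump} we get $(\Theta-1)K_s=\zeta^s(\Theta-1)K_0$, and so
\begin{equation}\label{PhiK}
(\Theta-1)\Phi=e(1-q)\,\zeta^s\,\Theta K_0.
\end{equation}
We also get $(\Theta-\nu)(\Theta-1)K_0=0$. Together with \eqref{shift} and \eqref{PhiK}, this gives
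\begin{equation}\label{Pi}
\Pi(\Theta)\Phi=0,\qquad\text{where from now on}\quad\Pi(X)=(X-1)(X-q)(X-\nu q).
\end{equation}
Finally, let $Y(\cdot,\zeta)\in\mathcal C$ be the solution of
\begin{equation}\label{Y}
(\cT+Q(\zeta))Y=\Phi.
\end{equation}
Two integrations in time turn \eqref{Y} into a Volterra convolution equation of the second kind. Its Neumann series converges locally uniformly in $\zeta$, together with all time derivatives. Thus $Y$ is well defined and holomorphic on $\Sigma$.

\medskip
\textbf{Step 2.} We show that, for large $|\zeta|$, the restriction of $Y(\cdot,\zeta)$ to $I$ is a sum of two exponentials. Using the principal branch of $z^\alpha$, set
$$g_\zeta(z)=z^2+1+d\,\zeta^{\alpha/2-1}z^\alpha+e\,\zeta^{s-1},\qquad z\in\mathbb C\setminus(-\infty,0].$$
Choose $R>1$ so large that, for $|\zeta|\geq R^2$, we have $|g_\zeta(z)-z^2-1|\leq\frac12|z^2+1|$ outside the two discs $|z\mp i|<1/2$. By Rouch\'e's theorem, $g_\zeta$ has exactly one zero $z_\pm(\zeta)$ in each disc, and no other zero. These zeros are simple, they depend holomorphically on $\zeta$, and they tend to $\pm i$ as $|\zeta|\to\infty$. Moreover,
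\begin{equation}\label{eight}
\left|\frac{(z-z_+)(z-z_-)}{g_\zeta(z)}\right|\leq8.
\end{equation}
This is immediate outside the discs, and it follows inside them from the maximum principle. Put
$$\lambda_\pm(\zeta)=\zeta^{1/2}z_\pm(\zeta),\qquad\mathcal A_\zeta=(\pa_t-\lambda_+)(\pa_t-\lambda_-).$$

Let $|\zeta|\geq R^2$ and $|\arg\zeta|\leq\pi$. If $\operatorname{Re}\lambda>0$, then $z=\zeta^{-1/2}\lambda$ satisfies $|\arg z|<\pi$ and $\lambda^2+d\lambda^\alpha+Q(\zeta)=\zeta g_\zeta(z)$. By \eqref{eight}, the function
$$\lambda\mapsto\frac{(\lambda-\lambda_+)(\lambda-\lambda_-)}{\lambda^2+d\lambda^\alpha+Q(\zeta)}$$
is holomorphic and bounded by $8$ in the right half-plane. By the Paley--Wiener theorem, multiplying Laplace transforms by this function defines a causal operator on $L^2(0,\infty)$ of norm at most $8$. We apply it after extending $w\in\mathcal C$ to a function in $C_0^\infty(\R)$, and obtain
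\begin{equation}\label{causal}
\norm{\mathcal A_\zeta w}_{L^2(0,T)}\leq8\norm{(\cT+Q(\zeta))w}_{L^2(0,T)},\qquad w\in\mathcal C.
\end{equation}

Fix $\phi\in L^2(I)$ and let $G(\zeta)=\int_I\phi\,\mathcal A_\zeta Y\,dt$. This function is holomorphic on the connected set $\Sigma_R=\{\zeta\in\Sigma:|\zeta|>R^2\}$. By \eqref{bdd}, \eqref{Y} and \eqref{causal}, it is bounded for $|\arg\zeta|\leq\pi$.

Now take $\arg\zeta=\pi$ and $|\zeta|=\kappa^2$. Formulas \eqref{spec}, \eqref{Phi} and \eqref{Y} give
$$K_0=[(\kappa^2-\Delta)^{-1}u](t,0),\qquad(\cT+Q(\zeta))(K_0+Y)=[(\kappa^2-\Delta)^{-1}f](t,0).$$
The convolution kernel of $(\kappa^2-\Delta)^{-1}$ has $L^1$ norm $O(\exp(-r\kappa))$ on $\{|x|\geq2r\}$. Since $f$ vanishes for $|x|\leq2r$, estimate \eqref{causal} yields
$$\norm{\mathcal A_\zeta(K_0+Y)}_{L^2(0,T)}\leq C\exp(-r\kappa).$$
Since $u$ vanishes for $t\in I$ and $|x|\leq2r$, we also have
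\begin{equation}\label{Kdec}
|\pa_t^jK_0(t,\zeta)|\leq C\exp(-r\kappa),\qquad t\in I,\quad j=0,1,2.
\end{equation}
It follows that $|G(\zeta)|\leq C\kappa^2\exp(-r\kappa)$ on the ray $\arg\zeta=\pi$.

The map $\zeta\mapsto\zeta^{1/2}-R^2\zeta^{-1/2}$ sends $\Sigma_R\cap\{|\arg\zeta|<\pi\}$ conformally onto the right half-plane. It sends the above point of the ray to $i(\kappa+R^2/\kappa)$. In the new variable, $G$ becomes a bounded holomorphic function $\widetilde G$ with
$$\int_\R\frac{\log|\widetilde G(iy)|}{1+y^2}\,dy=-\infty.$$
Such a function vanishes identically \cite[Chapter III]{Ko}. Hence $G=0$ on all of $\Sigma_R$. Since $\phi$ is arbitrary, $\mathcal A_\zeta Y=0$ on $I$, that is,
\begin{equation}\label{exp}
Y(t,\zeta)=\beta_+(\zeta)\exp(\lambda_+(\zeta)t)+\beta_-(\zeta)\exp(\lambda_-(\zeta)t),\qquad t\in I,\ \zeta\in\Sigma_R.
\end{equation}

\medskip
\textbf{Step 3.} We compare the sheets of $\Sigma$. Apply $\Pi(\Theta)$ to \eqref{Y}. By \eqref{shift} and \eqref{Pi},
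$$(\pa_t^2+d\,\pa_t^\alpha+\zeta)\,\Pi(\Theta)Y+e\,\zeta^s\,\Pi(q\Theta)Y=0.$$
Fix $\zeta\in\Sigma_R$. By \eqref{exp}, both $\Pi(\Theta)Y$ and $\Pi(q\Theta)Y$ agree on $I$ with entire functions of $t$. Since $d\neq0$, so does $\pa_t^\alpha\Pi(\Theta)Y$. Lemma \ref{l1} gives $\Pi(\Theta)Y=0$ for all $t\leq T$, and then $\Pi(q\Theta)Y=0$ since $e\neq0$. Both identities extend to $\Sigma$.

As $\Pi(qX)=q^3(X-1)(X-q^{-1})(X-\nu)$, the function $(\Theta-1)Y$ is annihilated by $\Pi_1(\Theta)$ and $\Pi_2(\Theta)$, where
$$\Pi_1=(X-q)(X-\nu q),\qquad\Pi_2=(X-q^{-1})(X-\nu).$$
The greatest common divisor of $\Pi_1$ and $\Pi_2$ divides $X-q^{-1}$. This is clear if $\Pi_1(\nu)\neq0$. Otherwise $q=\nu=-1$, and the two polynomials are $X^2-1$ and $(X+1)^2$. Furthermore, $\Pi_1(q^{-1})=0$ only if $q^2\in\{1,\nu\}$. Consequently
\begin{equation}\label{three}
(\Theta-1)(\Theta-q^{-1})Y=0,
\end{equation}
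and we can write
$$Y=Y_0+\zeta^{-s}Y_1,\qquad\Theta Y_0=Y_0,\quad\Theta Y_1=Y_1,$$
where $Y_1=0$ unless $q^2\in\{1,\nu\}$. Inserting this into \eqref{Y} and using \eqref{PhiK}, we find
\begin{equation}\label{K0}
e\,\Theta K_0=-eY_0+q^{-1}\zeta^{-2s}(\cT+\zeta)Y_1.
\end{equation}
If $Y_1=0$ or $q^2=1$, the right-hand side is invariant under $\Theta$, and \eqref{jump} gives $\rho=0$.

\medskip
\textbf{Step 4.} It remains to prove that $Y_1=0$ when $q^2=\nu=-1$, that is, when $n$ is odd and $s\in\{1/4,3/4\}$.

We claim that neither $\lambda_+$ nor $\lambda_-$ is identically equal on $\Sigma_R$ to one of the functions $\Theta^j\lambda_\pm$ with $j\in\{1,2\}$. Otherwise there are $z,z'\in\{z_+,z_-\}$ with $\Theta^jz'=(-1)^jz$. Then $\Theta^j(\zeta^{\alpha/2}(z')^\alpha)=\gamma\,\zeta^{\alpha/2}z^\alpha$ for some constant $\gamma$. Subtracting the identity $g_\zeta(z)=0$ from the identity $\Theta^j[g_\zeta(z')]=0$ gives
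$$d(\gamma-1)z^\alpha=e(1-q^j)\,\zeta^{s-\alpha/2}.$$
Here $q^j\neq1$, and $z\to\pm i$ as $|\zeta|\to\infty$. This forces $\alpha=2s$ and $z\equiv\pm i$. The equation $g_\zeta(z)=0$ then reads $d\exp(\pm i\pi\alpha/2)+e=0$, which is impossible for nonzero real $d$ and $e$. The claim follows.

Thus, for $\zeta$ outside a discrete subset of $\Sigma_R$, the two exponents in \eqref{exp} occur neither in $\Theta Y$ nor in $\Theta^2Y$. By \eqref{three} and the linear independence of exponentials, $Y=0$ on $I\times\Sigma$. Hence $Y_0=Y_1=0$ there, and \eqref{K0} becomes
\begin{equation}\label{last}
e\,\Theta K_0=q^{-1}d\,\zeta^{-2s}\pa_t^\alpha Y_1,\qquad t\in I.
\end{equation}
Fix $t\in I$. Since $q^2=-1$, we deduce that $\Theta K_0=-K_0$, so $K_0=\pi i\rho$ by \eqref{jump}. By \eqref{Kdec}, the even entire function $\eta\mapsto h(t,\eta^2)$ therefore tends to zero along the imaginary axis. It is also of exponential type and bounded on the real axis. The Phragm\'en--Lindel\"of theorem in each quadrant and Liouville's theorem show that it is zero.

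So $K_0=0$ on $I\times\Sigma$, and \eqref{last} gives $\pa_t^\alpha Y_1=Y_1=0$ on $I$. Lemma \ref{l1} implies that $Y_1=0$ for all $t$. By Step 3, this completes the proof.\qed

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s5}

We write $L=L_1$ and drop the index $1$ from its coefficients. We assume that $L$ satisfies (H$_j$) or (V$_j$) for $j=1,2$, since otherwise there is nothing to prove. As in \cite{KU}, we first show that the solutions coincide and then argue by duality. The cases (V$_j$) of Steps 1 and 2 follow that paper. The use of a determinant of solutions in Step 5 is inspired by \cite{CLR}.

\medskip
\textbf{Step 1.} Assume (A), and let $F\in L^2(W_1)$ satisfy $\Lambda_{L_1}F=\Lambda_{L_2}F$. We show that the two solutions of \eqref{ivp} coincide. Their difference $u$ belongs to $\mathcal H\cap\mathcal D'_+$, vanishes in $W_2$, and satisfies $Lu=0$ in $(0,T)\times\cO$.

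Under (H$_2$), the equation holds across $t=0$ because the Cauchy data vanish. Theorem \ref{t3} then gives $u=0$.

Under (V$_2$), shrink $\delta$ and $U$ so that $\delta<\epsilon$ and $d$ has no zero on $(T-\delta,T)\times U$. In $Z\cap W_2$ we have $u=(-\Delta)^su=0$, so $u=0$ for $t>T-\delta$ by Lemma \ref{l2}(i). The equation now gives $\pa_t^\alpha u=0$ in $(T-\delta,T)\times U$, so $u=0$ in $(0,T)\times U$ by Lemma \ref{l2}(ii). Then $(-\Delta)^su=0$ in the same set, and $u=0$ by Lemma \ref{l2}(i).

Since $c_1=c_2$ on $W_1$, subtracting the two equations in the form \eqref{normal} yields
\begin{equation}\label{diff}
(m_2-m_1)\cdot\bD u_F=0\quad\text{in }M.
\end{equation}

\medskip
\textbf{Step 2.} Call a continuous, compactly supported function $\mu:[0,T]\times\R^n\to\R^N$ an \emph{annihilator} if:
\begin{itemize}
\item its components multiplying $\pa_{x_i}\pa_{x_j}$ and $(-\Delta)^s$ are of class $C^1$;
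\item it vanishes on $[0,T]\times\cO_1$;
\item the operator $\cL=\mu\cdot\bD$ satisfies $\cL u_F=0$ for all $F\in C_0^\infty(W_1)$.
\end{itemize}
Let $\mu$ be an annihilator. We separate the fractional Laplacians by writing
$$L=L^0+e(-\Delta)^s,\qquad\cL=\cL^0+\mu_*(-\Delta)^s.$$

Fix $\psi\in C_0^\infty(M)$. The map $F\mapsto\langle\cL u_F,\psi\rangle$ is continuous on $L^2(M)$. It is therefore given by $\int_MvF$ for some $v\in L^2(M)$, and $v=0$ in $W_1$. Take $F=L\phi$ with $\phi\in C_0^\infty((0,\infty)\times\R^n)$, so that $u_F=\phi$ on $M$. We obtain
\begin{equation}\label{dual}
\int_M\big(v\,L^0\phi+w\,(-\Delta)^s\phi\big)=\int_M\psi\,\cL^0\phi,\qquad w:=ev-\mu_*\psi.
\end{equation}
We claim that $w=0$.

Put $y=d\cdot v$. For a function $g$ on $M$, let $\tilde g(t,x)=g(T-t,x)$, extended by zero to $t<0$. Then $\tilde y,\tilde w\in\mathcal D'_+$. Over $\cO_1$ we have $\mu=0$ and $w=ev$. Thus \eqref{dual} gives
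\begin{equation}\label{adj}
\Xi+\pa_t^\alpha\tilde y+(-\Delta)^s\tilde w=0\quad\text{in }(-\infty,T)\times\cO_1,
\end{equation}
where $\Xi$ is the time reversal of the distribution $\phi\mapsto\int_MvP\phi$. Note that $\Xi$ vanishes on every open set where $\tilde v$ does, and that $\tilde v=\tilde y=\tilde w=0$ in $(T-\epsilon,T)\times\cO_1$.

Under (H$_1$), we have $\Xi=(\pa_t^2-\Delta)\tilde v$, $\tilde y=d_*\tilde v$ and $\tilde w=e_*\tilde v$ over $\omega$. Multiplying \eqref{adj} by $e_*$ shows that $\tilde w$ satisfies the hypotheses of Theorem \ref{t3}. So $w=0$.

Under (V$_1$), we have $\tilde y=0$ over $V_1$ at all times. Hence $\tilde w=(-\Delta)^s\tilde w=0$ in $(T-\epsilon,T)\times V_1$, and $\tilde w=0$ for $t>T-\epsilon$ by Lemma \ref{l2}(i). Then \eqref{adj} gives $\pa_t^\alpha\tilde y=0$ in $(T-\epsilon,T)\times V_2$. By Lemma \ref{l2}(ii), $\tilde y$ vanishes over $V_2$ at all times. The same is then true of $\tilde v$ and $\tilde w$, and by \eqref{adj} of $(-\Delta)^s\tilde w$. Lemma \ref{l2}(i) gives $w=0$.

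In both cases we have shown that
\begin{equation}\label{key}
ev=\mu_*\psi,\qquad\int_Mv\,L^0\phi=\int_M\psi\,\cL^0\phi\quad\text{for all }\phi\in C_0^\infty((0,\infty)\times\R^n).
\end{equation}

\medskip
\textbf{Step 3.} We show that every annihilator vanishes on $E$, and deduce Theorem \ref{t1}. Let $D=(t_1,t_2)\times\omega'$ be an open cylinder with closure in $E$, and put $b=\mu_*/e$ on $D$. Take $\psi,\phi\in C_0^\infty(D)$. By \eqref{key} we have $v=b\psi$ in $D$, and therefore
$$\int_D\psi\,(\cL^0-bL^0)\phi=\int_{(t_2,T)\times\omega'}y\,\pa_t^\alpha\phi=\int_Dg\,\phi,\qquad g(\tau,\cdot)=\int_{t_2}^T\frac{(t-\tau)^{-1-\alpha}}{\Gamma(-\alpha)}\,y(t,\cdot)\,dt.$$
The left-hand side is zero when $\phi$ is supported at later times than $\psi$. So $g(\tau,\cdot)=0$ for $\tau$ close to $t_2$. But $g$ is an analytic function of $\tau\in(t_1,t_2)$ with values in $L^2(\omega')$, so $g=0$. Since $\psi$ is arbitrary,
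$$(\cL^0-bL^0)\phi(p)=0,\qquad p\in D,\ \phi\in C_0^\infty(D).$$

Fix $p\in D$. First choose $\phi\geq0$ vanishing near $p$, but not identically on the vertical segment below $p$. Then $\pa_t^\alpha\phi(p)\neq0$, so the coefficient of $\pa_t^\alpha$ in $\cL^0-bL^0$ vanishes at $p$. Next, prescribing the first and second derivatives of $\phi$ at $p$ shows that the other coefficients vanish too. The coefficient of $\pa_t^2$ is $-bc^{-2}$, so $b(p)=0$, and hence $\mu(p)=0$.

Under the hypotheses of Theorem \ref{t1}, identity \eqref{diff} shows that $m_2-m_1$ is an annihilator. So $m_1=m_2$ on $E$, and on $\overline E$ by continuity. The last components give $c_1^2e_1=c_2^2e_2$. If $e_1=e_2$, it follows that $c_1=c_2$ on the open set $E$. Then $a_1=a_2$, $d_1=d_2$ and $B_1=B_2$ on $E$, and hence on $\overline E$. Theorem \ref{t1} is proved.

\medskip
\textbf{Step 4.} From now on $L$ is smooth. We show that every smooth annihilator $\mu$ vanishes on $\cV$.

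By Step 3, $\mu_*=0$ on $E$. By the first identity in \eqref{key}, which holds for every $\psi$, we have $\mu_*=0$ almost everywhere on $M\setminus E$. So $\cL=\cL^0$, and $v=0$ in $E$ for every $\psi$. Let $S^0$ be the solution operator of \eqref{ivp} for the smooth operator $L^0$. If $F\in C_0^\infty(E)$, then $S^0F\in\cX$ vanishes near $t=0$, so it extends to a test function allowed in \eqref{key}. This gives $\int_M\psi\,\cL S^0F=\int_MvF=0$. By density,
\begin{equation}\label{virt}
\cL S^0F=0,\qquad F\in L^2(E).
\end{equation}

Extend the coefficients smoothly to $\R^{1+n}$. The null covectors $(\tau,\xi)$ over $M$ are defined by $\tau^2=c^2a\xi\cdot\xi$, so they lie in a cone $|\tau|\geq\delta|\xi|$ with $\delta>0$. Multiply $(i\tau)^\alpha$ by a symbol of order zero which vanishes near the origin and in a conic neighborhood of $\{\tau=0\}$, and equals $1$ at large frequencies in a conic neighborhood of that cone. This defines a pseudodifferential operator $A_\alpha$ of order $\alpha$, elliptic at null covectors, which we take properly supported. If $u_0$ has compact support in $M$ and its wave front set consists of null covectors, then its Fourier transform decays rapidly where the cutoff differs from $1$. Hence $\pa_t^\alpha u_0-A_\alpha u_0$ is smooth.

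Let $p\in\cV$. Let $\Gamma_p$ be the set of null covectors at $p$ whose bicharacteristic passes over $E$ at an earlier time. It is a nonempty open subset of the null cone at $p$. Given $(\tau,\xi)\in\Gamma_p$, take a bicharacteristic segment $\ell$ through $(p;\tau,\xi)$, starting over a point $p_-\in E$ and ending over a point $p_+\in M$ later than $p$. Time is strictly monotone along $\ell$, so $\ell$ projects injectively to the cosphere bundle.

The operator $P+dA_\alpha$ is properly supported and has a real homogeneous principal symbol. For such an operator and such a segment, \cite[Theorem 26.1.5]{H} provides $u_0\in H^2_{\rm loc}$ such that the wave front set of $u_0$ is the cone generated by $\ell$, and that of $(P+dA_\alpha)u_0$ is the cone generated by the end points of $\ell$. After a cutoff, $u_0$ has compact support in $M$. Then $u_0\in\mathcal H$, and $L^0u_0\in L^2(M)$ is smooth except at $p_\pm$. We can thus write
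$$L^0u_0=f_-+f_0+f_+,$$
where $f_-\in L^2(E)$, $f_0\in\cX$, and $f_+\in L^2(M)$ is supported at times later than $p$. By \eqref{virt} and Proposition \ref{p1}, near $p$ the distribution $\cL u_0$ equals $\cL S^0f_0$ and is smooth. But $(p;\tau,\xi)$ belongs to the wave front set of $u_0$. Therefore $\cL$, with $\pa_t^\alpha$ replaced by $A_\alpha$, is not elliptic at $(p;\tau,\xi)$.

We apply this three times. The second order symbol of $\cL$ is a quadratic form in $\xi$ alone. It vanishes on the projection of $\Gamma_p$, which is open in $\R^n$, so it is zero for every $p\in\cV$. On the open set $\cV$, the operator $\cL$ is then of order one. Its first order symbol is a linear form vanishing on $\Gamma_p$. As $n\geq2$, the set $\Gamma_p$ spans $\R^{1+n}$, so this form is zero. What remains is a multiple of $A_\alpha$, and its coefficient vanishes since $A_\alpha$ is elliptic on $\Gamma_p$. Hence $\mu=0$ on $\cV$.

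\medskip
\textbf{Step 5.} We complete the proof of Theorem \ref{t2}. The functions $F_\theta$ span a dense subspace of $L^2(W_1)$. Indeed, if $g$ is orthogonal to all of them, the Laplace transform of $\chi g$ vanishes.

Let $\cV'=\cV\setminus([0,T]\times\overline{\cO_1})$. We claim that the vectors $\bD u_{F_\theta}(p)$, $\theta\in\R^{1+n}$, span $\R^N$ for all $p$ in a dense subset of $\cV'$. Otherwise Lemma \ref{l3} gives a nonzero $\mu\in C_0^\infty(\cV';\R^N)$ with $\mu\cdot\bD u_{F_\theta}=0$ for all $\theta$. By density $\mu$ is an annihilator, which contradicts Step 4.

Choose a sequence $(p_l)$ of such points that is dense in $\cV'$, and put
$$J_l(\theta_1,\dots,\theta_N)=\det\big(\bD u_{F_{\theta_1}}(p_l),\dots,\bD u_{F_{\theta_N}}(p_l)\big).$$
Each $J_l$ is real analytic by Proposition \ref{p1}(iii), and is not identically zero. So $\mathcal N=\bigcup_lJ_l^{-1}(0)$ has measure zero. This set does not depend on $L_2$.

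Suppose that $(\theta_1,\dots,\theta_N)\notin\mathcal N$ and that (A) and \eqref{finite} hold. By \eqref{diff}, the vector $(m_2-m_1)(p_l)$ is orthogonal to a basis of $\R^N$ for every $l$. By continuity, $m_1=m_2$ on $\overline{\cV'}$. The same holds on $[0,T]\times\overline{\cO_1}$ by (A), and hence on $\overline\cV$.\qed

\section{Optimality}\label{s6}

\subsection{Proof of Proposition \ref{opt}}
(i) Let $u_k\in\cX$ be the solution for $L_1$ with source $F_k$. The $N-1$ vectors $\bD u_k$ cannot span $\R^N$. So Lemma \ref{l3} gives a nonzero $\mu\in C_0^\infty(D;\R^N)$ with $\mu\cdot\bD u_k=0$ for all $k$. For small $\delta>0$, the operator $L_2=L_1+\delta\,\mu\cdot\bD$ can be written in the form \eqref{L} and is admissible and smooth. It satisfies $L_2u_k=F_k$ and $m_2=m_1+\delta c_1^2\mu$.

If $D\subset E$, multiply $L_2$ by the smooth positive function equal to $e_1/(e_1+\delta\mu_*)$ on $D$ and to $1$ elsewhere. This changes neither $m_2$ nor the solutions, and it gives $e_2=e_1$.

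(ii) The metric \eqref{metric} is globally hyperbolic on $M$. Hence the causal past $J^-(p)$ of a point $p$ is closed, and each of its boundary points other than $p$ is joined to $p$ by a null geodesic \cite[Chapter 14]{ON}. Let $p\in M\setminus\cV$. If $J^-(p)$ met a segment $(0,T)\times\{x\}$ with $x\in E_0$, the latest common point would be a boundary point of $J^-(p)$, and then $p\in\cV$. So $J^-(p)\cap E=\emptyset$.

Let $F\in C_0^\infty(W_1)$. The function $g=F-e_1(-\Delta)^su_F\in\cX$ vanishes on $J^-(p)$. Let $S_P$ be the solution operator for the differential part of $L_1$. As in Proposition \ref{p1},
$$u_F=\sum_{j\geq0}(-S_P\,d_1\pa_t^\alpha)^jS_Pg\quad\text{in }\mathcal H.$$
The property of vanishing on $J^-(p)$ is preserved by $S_P$, by finite speed of propagation. It is also preserved by $\pa_t^\alpha$, because $J^-(p)$ contains the vertical segment below each of its points. Hence $u_F(p)=\pa_t^\alpha u_F(p)=0$. The function $u_F$ therefore still solves \eqref{ivp} after any modification of $(a_1,B_1,c_1,d_1)$ in $M\setminus\overline\cV$. The result follows by density.\qed

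\subsection{The hypotheses of Theorem \ref{t3}}
We keep the notation $\cT=\pa_t^2+d\,\pa_t^\alpha$, with $d\neq0$ constant.

\emph{The bound on the support cannot be dropped.} Let $s=1/2$, let $\omega$ be a ball, and take a nonzero $g\in C_0^\infty((0,T_0)\times(\R^n\setminus\overline\omega))$. Put $u=(\cT-\Delta-e(-\Delta)^{1/2})g$. Then
$$(\cT-\Delta+e(-\Delta)^{1/2})u=\big((\cT-\Delta)^2+e^2\Delta\big)g,$$
which vanishes over $\omega$. Over $\omega$ we also have $u=-e(-\Delta)^{1/2}g$. This is zero for $t>T_0$, but it is not identically zero by Lemma \ref{l2}(i). So $u$ is a nontrivial solution of \eqref{ucp}.

\emph{The constant $e$ cannot be replaced by an arbitrary smooth positive function of $x$.} Take a nonzero $k\in C_0^\infty(\{|x|>1\})$ with $k\leq0$. Then $b=(-\Delta)^sk$ is smooth and positive for $|x|\leq1$. Let $\chi_0\in C_0^\infty(\{|x|<1\})$ be real and equal to $1$ near $0$, and let $\mathcal E$ be the fundamental solution of $\Delta$. Consider the equation
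$$g=\chi_0\Big(1+\mathcal E*\big(\chi_0(\cdot/\delta)\,b^{-1}g\,(-\Delta)^sg\big)\Big).$$
Fix $r>n/(2-2s)$. The $W^{2,r}(\R^n)$ norm of $g$ controls the $L^\infty$ norms of $g$ and $(-\Delta)^sg$, and $\norm{\chi_0(\cdot/\delta)}_{L^r}\to0$ as $\delta\to0$. So, for small $\delta$, the right-hand side is a contraction on a small ball of $W^{2,r}(\R^n)$ centered at $\chi_0$. Its fixed point satisfies $g(0)>0$. It is smooth, because each application of the right-hand side gains $2-2s$ derivatives.

On a small ball $\omega$ centered at $0$, the function $e=g/b$ is smooth and positive, and $\Delta g=e(-\Delta)^sg$. For a nonzero $\phi\in C_0^\infty(0,T_0)$, put
$$u(t,x)=\phi(t)g(x)-(\cT\phi)(t)\,k(x).$$
Then $u\in\cX$ is not zero, and it vanishes in $(T_0,T)\times\omega$. Over $\omega$ we have
$$\cT u-\Delta u+e(-\Delta)^su=(\cT\phi)(g-eb)+\phi\,\big(e(-\Delta)^sg-\Delta g\big)=0.$$

\begin{thebibliography}{GRSU}
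\bibitem[AFO]{AFO} S. Alexakis, A. Feizmohammadi, L. Oksanen, \emph{Lorentzian Calder\'on problem under curvature bounds}, Invent. Math. 229 (2022).
\bibitem[B]{B} M. Belishev, \emph{An approach to multidimensional inverse problems for the wave equation}, Dokl. Akad. Nauk SSSR 297 (1987).
\bibitem[CLR]{CLR} M. Ceki\'c, Y.-H. Lin, A. R\"uland, \emph{The Calder\'on problem for the fractional Schr\"odinger equation with drift}, Calc. Var. Partial Differential Equations 59 (2020).
\bibitem[CH]{CH} W. Chen, S. Holm, \emph{Fractional Laplacian time-space models for linear and nonlinear lossy media exhibiting arbitrary frequency power-law dependency}, J. Acoust. Soc. Am. 115 (2004).
\bibitem[Es]{Es} G. Eskin, \emph{Inverse hyperbolic problems with time-dependent coefficients}, Comm. Partial Differential Equations 32 (2007).
\bibitem[FKU]{FKU} A. Feizmohammadi, K. Krupchyk, G. Uhlmann, \emph{Calder\'on problem for fractional Schr\"odinger operators on closed Riemannian manifolds}, preprint, 2024.
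\bibitem[FL]{FL} A. Feizmohammadi, Y.-H. Lin, \emph{Entanglement principle for the fractional Laplacian with applications to inverse problems}, preprint, 2024.
\bibitem[GRSU]{GRSU} T. Ghosh, A. R\"uland, M. Salo, G. Uhlmann, \emph{Uniqueness and reconstruction for the fractional Calder\'on problem with a single measurement}, J. Funct. Anal. 279 (2020).
\bibitem[GSU]{GSU} T. Ghosh, M. Salo, G. Uhlmann, \emph{The Calder\'on problem for the fractional Schr\"odinger equation}, Anal. PDE 13 (2020).
\bibitem[H]{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators IV}, Springer, 1985.
\bibitem[JK]{JK} J. Janno, Y. Kian, \emph{Inverse source problem with a posteriori boundary measurement for fractional diffusion equations}, arXiv:2207.06468.
\bibitem[KU]{KU} Y. Kian, G. Uhlmann, \emph{Simultaneous recovery of various time-dependent coefficients in a hyperbolic equation with space-time nonlocal attenuation}, arXiv:2609.33393.
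\bibitem[Ko]{Ko} P. Koosis, \emph{The Logarithmic Integral I}, Cambridge University Press, 1988.
\bibitem[KLU]{KLU} Y. Kurylev, M. Lassas, G. Uhlmann, \emph{Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations}, Invent. Math. 212 (2018).
\bibitem[Li]{Li} L. Li, \emph{On inverse problems for uncoupled space-time fractional operators involving time-dependent coefficients}, arXiv:2208.05012.
\bibitem[LL1]{LL1} Y.-H. Lin, H. Liu, \emph{Inverse problems for fractional equations with a minimal number of measurements}, arXiv:2203.03010.
\bibitem[LL2]{LL2} Y.-H. Lin, H. Liu, \emph{Sharp entanglement and decay thresholds for fractional elliptic operators}, arXiv:2611.34585.
\bibitem[LM]{LM} J.-L. Lions, E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications I}, Springer, 1972.
\bibitem[ORS]{ORS} L. Oksanen, Rakesh, M. Salo, \emph{Semiglobal uniqueness for the Lorentzian Calder\'on problem}, arXiv:2608.13116.
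\bibitem[ON]{ON} B. O'Neill, \emph{Semi-Riemannian Geometry}, Academic Press, 1983.
\bibitem[Sz]{Sz} T. L. Szabo, \emph{Time domain wave equations for lossy media obeying a frequency power law}, J. Acoust. Soc. Am. 96 (1994).
\bibitem[Z]{Z} P. Zimmermann, \emph{Weakly viscous nonlocal wave equations: forward theory, Lebesgue Runge approximation, and inverse problems}, arXiv:2611.04789.
\end{thebibliography}

\end{document}
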